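\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Isom}{Isom}

\title[Finiteness of arithmetic reflection groups]{An elementary proof of finiteness of maximal arithmetic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this note is to give a short and elementary proof of the following theorem.

\begin{theorem}\label{finite}
Let $n\geq 2$. Up to conjugacy, $\Isom(\HH^n)$ contains only finitely many maximal arithmetic reflection groups.
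\end{theorem}

\noindent The main step is a bound on the field of definition. The bound we obtain is explicit and does not depend on $n$.

\begin{theorem}\label{degree}
The adjoint trace field of an arithmetic reflection group in $\HH^n$, $n\geq 2$, has degree at most $295$ over $\Q$.
\end{theorem}

\noindent Apart from standard facts about fundamental polytopes, the only result we quote is Vinberg's description of arithmeticity in terms of the Gram matrix. In particular, the passage from Theorem \ref{degree} to Theorem \ref{finite} is proved here as well. Since there are no arithmetic reflection groups for $n\geq 30$ \cite{Vinberg84}, finiteness in all dimensions together follows as usual.

Theorem \ref{finite} has several earlier proofs; see \cite{Survey} for the history up to 2016. Nikulin proved it for fields of fixed degree \cite{Nikulin80} and bounded the degree for $n\geq10$ \cite{Nikulin81}. Long, Maclachlan and Reid settled $n=2$ \cite{LMR}, Agol settled $n=3$ \cite{Agol}, and the general case was completed independently in \cite{ABSW} and \cite{Nikulin07}. These arguments rest on spectral gaps coming from automorphic forms. Fisher and Hurtado \cite{FH} bounded the degree using instead the arithmetic Margulis lemma of \cite{FHR}, a consequence of the height gap theorem \cite{Breuillard,CHL}, and then applied \cite{Nikulin80}. Raimbault \cite{Raimbault} deduced the theorem from the estimates on thin parts of congruence orbifolds in \cite{FHR}. Belolipetsky and Hurtado \cite{BH} made the argument of \cite{FH} independent of \cite{Nikulin80}, using a stronger height gap theorem and Borel's finiteness theorem.

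We replace the spectral gap and the height gap by a computation with a $3\times3$ matrix. By a \emph{root} of a reflection group we mean an outward normal $e$ to a facet of its fundamental polytope, scaled so that $(e,e)=2$. Call a real number \emph{exceptional} if it equals $2\cos(l\pi/m)$ for some integers $0<l<m\leq 7$. Note that $0$ is exceptional.

\begin{lemma}[Three mirror lemma]\label{three}
Let $e_1,e_2,e_3$ be linearly independent roots of an arithmetic reflection group whose adjoint trace field has degree $d$, and suppose that $|(e_i,e_j)|\leq T$ for all $i,j$. If $(e_1,e_2)$ is not exceptional and at least one of $(e_1,e_3)$, $(e_2,e_3)$ is non-zero, then
\[
d\leq 1+49\log_2(T+2).
\]
\end{lemma}

\noindent We have not tried to optimize the constants. The degree in Theorem \ref{degree} is known to be at most $25$, by an argument that uses automorphic forms; see \cite[Section 3]{Survey}.

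Here is an outline of the proof. By looking near the facets farthest from an interior point, one finds a basis of roots with connected Coxeter diagram and with inner products bounded by $62$. Take three of these roots as in Lemma \ref{three} and put $c=-(e_1,e_2)$. After a non-trivial Galois conjugation the roots become Euclidean vectors, and the third makes an angle $\varphi$ with the plane of the first two. The numbers $(4-c^2)\cos^2\varphi$ and $(4-c^2)\sin^2\varphi$ are algebraic integers, and $\cos^2\varphi\sin^2\varphi\leq 1/4$. The factors $4-c^2$ can be absorbed into a Vandermonde determinant, at a cost smaller than this gain. The result is a non-zero algebraic integer of bounded size whose other conjugates are all at most $1/4$ in absolute value. Its norm is at least $1$, so it has few conjugates. Once the degree is bounded, there are finitely many possible bases, and each of them leads to finitely many groups.

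\medskip
\noindent{\bf Remark:} The closest earlier work is Nikulin's. Proposition \ref{narrow} below, with its constant $62$ and the idea of the farthest facet, is his theorem on narrow parts of polyhedra \cite[Appendix, Theorem 1]{Nikulin80}; see also \cite[Lemma 1.1]{Nikulin00}. We include a short proof. Section \ref{sec:finite} is a version of his argument for fixed degree, using a lattice that goes back to Vinberg \cite{Vinberg67,Vinberg71}. Nikulin also introduced the use of small integer polynomials to bound the degree. He applied them to connected diagrams with at least four vertices attached to an edge of the polytope \cite[Theorem 2.3.1]{Nikulin81}, and treated some diagrams with three vertices in \cite{Nikulin11}. Estimates of Vandermonde determinants are a familiar device in the study of algebraic numbers close to $1$; see for example \cite{Amoroso}. Our contribution is Lemma \ref{three}. It handles all configurations of three roots at once, so that no classification of diagrams is needed and the low dimensions play no special role.

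\section{Proof of Theorem \ref{degree}}

Let $V=\R^{n+1}$ carry a form $(\cdot,\cdot)$ of signature $(n,1)$, and let $\HH^n$ be one sheet of $\{v:(v,v)=-1\}$, so that $\mathrm{O}(V)=\{\pm1\}\times\Isom(\HH^n)$. Let $\Gamma$ be a discrete reflection group of finite covolume, with fundamental polytope $P$ and set of roots $E$. We recall the following standard facts \cite{Vinberg85}. The set $E$ is finite, $\Gamma$ is generated by the reflections $v\mapsto v-(v,e)e$ with $e\in E$, and distinct roots are non-proportional and satisfy $(e,f)\leq0$. Since $P$ has finite volume, the polyhedral cone
\[
C=\{v\in V: (v,e)\leq 0 \text{ for all } e\in E\}
\]
lies in the closure of the cone over $\HH^n$. Thus $(v,v)\leq0$ on $C$, and $C$ contains no line. In particular $E$ spans $V$.

Let $K$ be the field generated by the inner products of roots. Let $k\subset K$ be the field generated by the \emph{cyclic products} $(f_1,f_2)(f_2,f_3)\cdots(f_r,f_1)$ with $f_i\in E$. This is the adjoint trace field of $\Gamma$ \cite{Vinberg71}. We write $\OO$ for its ring of integers and $d$ for its degree.

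\begin{theorem}[Vinberg \cite{Vinberg67}]\label{vinberg}
If $\Gamma$ is arithmetic, then $K$ is a totally real number field and the cyclic products lie in $\OO$. Moreover, if an embedding $\sigma:K\to\R$ is not the identity on $k$, then the matrix $(\sigma(e,f))_{e,f\in E}$ is positive semidefinite.
\end{theorem}

\noindent For such a $\sigma$ it follows that
\begin{equation}\label{definite}
\text{$\sigma$ makes the Gram matrix of any linearly independent roots positive definite.}
\end{equation}
Indeed, the roots extend to a basis of $V$ consisting of roots. The Gram matrix of this basis is non-singular, so its image under $\sigma$ is both non-singular and positive semidefinite.

Our main tool comes first.

\begin{proof}[Proof of Lemma \ref{three}]
Let $U_m$ be the monic integer polynomial of degree $m-1$ with $U_m(2\cos\theta)=\sin m\theta/\sin\theta$, and put
\[
\Pi(t)=\prod_{0\leq i<j\leq 7}U_{j-i}(t).
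\]
This is a monic polynomial of degree $56$ whose zeros are the exceptional numbers. It is even, because each factor has the parity of its degree. If $t=2\cos\theta$ and $\zeta=\exp(2\sqrt{-1}\,\theta)$, then
\begin{equation}\label{hadamard}
(4-t^2)^{14}\,|\Pi(t)|=\prod_{0\leq i<j\leq7}|2\sin (j-i)\theta|=\bigl|\det(\zeta^{ij})_{0\leq i,j\leq7}\bigr|\leq 2^{12}.
\end{equation}
Here the product has $28$ factors, and the last step is Hadamard's inequality for eight rows of length $\sqrt8$.

Write $a=-(e_1,e_3)$, $b=-(e_2,e_3)$, $c=-(e_1,e_2)$, and define
\[
y=a^2+b^2+abc,\qquad z=4-c^2-y,\qquad \Phi=(yz)^7\,\Pi(c).
\]
The Gram matrix of $e_1,e_2,e_3$ has determinant $2z$. Since $a^2,b^2,c^2$ and $-abc$ are cyclic products and $\Pi$ is even, $\Phi$ lies in $\OO$.

We may assume $d>1$. Take any non-identity embedding $\sigma$ of $k$, extend it to $K$, and put $t=\sigma(c)$. By \eqref{definite} we have $|t|<2$ and $\sigma(z)>0$. Also $\sigma(y)>0$, because the binary form $X^2+Y^2+tXY$ is positive definite and $a,b$ are not both zero. As $c$ is not exceptional, this shows that $\Phi\neq0$. The positive numbers $\sigma(y)$ and $\sigma(z)$ add up to $4-t^2$, so their product is at most $(4-t^2)^2/4$. By \eqref{hadamard},
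\[
|\sigma(\Phi)|\leq 4^{-7}(4-t^2)^{14}\,|\Pi(t)|\leq \tfrac14 .
\]
At the identity embedding, $|y|$ and $|z|$ are at most $(T+2)^3$. Also $|\Pi(c)|\leq(T+2)^{56}$, since the zeros of $\Pi$ lie in $[-2,2]$. Therefore
\[
1\leq |\mathrm{Norm}_{k/\Q}(\Phi)|\leq (T+2)^{98}\,4^{-(d-1)},
\]
which is the required inequality.
\end{proof}

It remains to find roots to which the lemma applies. This part does not use arithmeticity.

\begin{definition}
A family of vectors is \emph{connected} if it cannot be divided into two non-empty, mutually orthogonal subfamilies. Two roots $e,f$ are \emph{neighbors} if $C\cap e^\perp\cap f^\perp$ has codimension two in $V$. We write $N(e)$ for the set of neighbors of $e$.
\end{definition}

\noindent Neighbors satisfy $|(e,f)|\leq2$. Indeed, since $n\geq2$, they are both orthogonal to some non-zero $v\in C$, and the form is positive semidefinite on $v^\perp$.

\begin{lemma}\label{facet}
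For each root $e$, the orthogonal projections to $e^\perp$ of the neighbors of $e$ span $e^\perp$ and form a connected family.
\end{lemma}

\begin{proof}
The facet $F=C\cap e^\perp$ spans $e^\perp$, and is cut out of it by the inequalities $(v,\bar f)\leq0$, where $\bar f\neq0$ is the projection of $f\in N(e)$. Since $F$ contains no line, the $\bar f$ span $e^\perp$. If they are not connected, then $e^\perp$ is an orthogonal direct sum $A\oplus B$ of non-zero subspaces, and each $\bar f$ lies in $A$ or in $B$. As $e^\perp$ has signature $(n-1,1)$, one summand, say $B$, is positive definite. The $B$-component $v_B$ of any $v\in F$ satisfies all the inequalities defining $F$. Hence $(v_B,v_B)\leq0$, so $v_B=0$. Thus $F\subset A$, a contradiction.
\end{proof}

Fix an interior point $o$ of $P$ for which the positive numbers $h(e)=-(o,e)$, $e\in E$, are distinct. We call $h(e)$ the \emph{height} of $e$. It is an increasing function of the distance from $o$ to the mirror of $e$.

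\begin{lemma}\label{lower}
Let $e,f,g$ be roots with $h(f),h(g)\leq h(e)$ and $|(e,f)|,|(e,g)|\leq T$. Then $|(f,g)|\leq 4T+6$.
\end{lemma}

\begin{proof}
Put $s=(h(f)+h(g))/h(e)$, so that $0<s\leq2$. The vector $w=f+g-se$ is orthogonal to $o$, and hence
\[
0\leq(w,w)=4+2s^2+2(f,g)-2s(e,f)-2s(e,g)\leq 12+8T+2(f,g).
\]
So $(f,g)\geq-4T-6$, while $(f,g)\leq2$ for any two roots.
\end{proof}

\begin{proposition}[Nikulin]\label{narrow}
There is a connected basis $e_0,\dots,e_n$ of $V$, consisting of roots, such that $|(e_i,e_j)|\leq62$ for all $i,j$.
\end{proposition}

\begin{proof}
It suffices to find a connected spanning set of roots satisfying the bound. Indeed, let $B$ be a maximal connected, linearly independent subset of such a set. Any member of the set outside the span of $B$ is orthogonal to that span, by maximality, and so by connectedness there is no such member.

Call a root a \emph{peak} if it is higher than all its neighbors. The highest root is a peak, and a neighbor of a peak is never a peak. Lemma \ref{lower} with $T=2$ shows that
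\begin{equation}\label{fourteen}
|(f,g)|\leq14\quad\text{whenever $f$ and $g$ are neighbors of the same peak.}
\end{equation}

\textbf{Case 1:} Some peak $e$ has a neighbor that is not orthogonal to it. The set $\{e\}\cup N(e)$ satisfies the bound by \eqref{fourteen}, and spans $V$ by Lemma \ref{facet}. Suppose it splits into two non-empty orthogonal parts. The part containing $e$ also contains a neighbor of $e$, and the other part lies in $e^\perp$. Projecting to $e^\perp$ then gives a splitting that contradicts Lemma \ref{facet}. So the set is connected.

\textbf{Case 2:} Every peak is orthogonal to all its neighbors. Then for every peak $p$, the set $N(p)$ is connected and spans $p^\perp$, by Lemma \ref{facet}. Let $f$ be the highest root that is not a peak, and put
\[
S=\{g\in E: g\text{ is not a peak and }|(f,g)|\leq14\}.
\]
By Lemma \ref{lower} with $T=14$, inner products within $S$ are bounded by $62$. Each neighbor $g$ of $f$ either lies in $S$ or is a peak, and in the latter case $N(g)\subset S$ by \eqref{fourteen}.

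Since $f$ is not a peak, it has a higher neighbor $e$, and $e$ is a peak by the choice of $f$. So $N(e)\subset S$ and $e\in f^\perp$. Lemma \ref{facet}, applied to $f$, gives a neighbor $g\neq e$ of $f$ with $(g,e)\neq0$, because $\dim f^\perp\geq2$. If $g\in S$, put $u=g$. Otherwise $g$ is a peak and $N(g)\subset S$ spans $g^\perp\neq e^\perp$, so we can choose $u\in N(g)$ outside $e^\perp$. In both cases $u\in S$ and $u\notin e^\perp$, so $N(e)\cup\{u\}$ spans $V$. As $u$ is not a peak, it is not proportional to $e$, and so it is not orthogonal to all of $N(e)$. Hence $N(e)\cup\{u\}\subset S$ is connected.
\end{proof}

We now complete the proof of Theorem \ref{degree}. Let $\Gamma$ be arithmetic, and let $G$ be the Gram matrix of the basis in Proposition \ref{narrow}. Since $G$ is indefinite, \eqref{definite} shows that every embedding of $K$ fixing the entries of $G$ is the identity on $k$. By Galois theory,
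\begin{equation}\label{field}
\text{$k$ is contained in the field generated by the entries of $G$.}
\end{equation}
If all the off-diagonal entries of $G$ are exceptional, this gives $k\subset\Q(\cos(\pi/420))$, and so $d\leq96$. Otherwise some $(e_i,e_j)$ with $i\neq j$ is not exceptional. The basis is connected and has at least three elements, so a third element has non-zero inner product with $e_i$ or with $e_j$. Lemma \ref{three} with $T=62$ gives $d\leq1+49\cdot6=295$. \qed

\section{Proof of Theorem \ref{finite}}\label{sec:finite}

Fix $n$, let $\Gamma$ be an arithmetic reflection group in $\HH^n$, and keep the notation above. We will repeatedly use that there are only finitely many algebraic integers of bounded degree with all conjugates bounded, since their minimal polynomials have bounded coefficients.

Let $x$ be an entry of $G$. Then $x^2\in\OO$, so $x$ is an algebraic integer of degree at most $590$. An embedding $\sigma$ of $K$ sends $x$ to $\pm x$ if it is the identity on $k$, and satisfies $|\sigma(x)|\leq2$ otherwise, by \eqref{definite}. So all conjugates of $x$ are bounded by $62$. There are therefore finitely many possibilities for $G$, and by \eqref{field} finitely many for $k$. Bases with the same Gram matrix differ by an element of $\{\pm1\}\times\Isom(\HH^n)$. After conjugating $\Gamma$, we may thus assume that $(k;e_0,\dots,e_n)$ belongs to a finite list depending only on $n$. We fix one member of this list and show that it arises from only finitely many maximal groups.

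Let $L\subset V$ be the $\OO$-module generated by the vectors
\[
(f_0,f_1)(f_1,f_2)\cdots(f_{r-1},f_r)\,f_r,\qquad r\geq0,\quad f_0=e_0,\quad f_1,\dots,f_r\in E.
\]
If $v$ is one of these generators and $f\in E$, then $(v,f)f$ is another, so $\Gamma$ preserves $L$. The inner product of two generators is a cyclic product, so $(L,L)\subset\OO$.

Since the basis is connected, for each $i$ we can choose a path inside the basis from $e_0$ to $e_i$ that gives a non-zero generator $v_i=c_ie_i$. These choices depend only on the basis, and $c_i\in K$. Put
\[
M=\OO v_0\oplus\dots\oplus\OO v_n,\qquad M^*=\{v\in V:(v,v_i)\in\OO\text{ for all }i\}.
\]
Then $M\subset L\subset M^*$. The Gram matrix $A$ of the $v_i$ is non-singular with entries in $\OO$, so $M^*/M\cong\OO^{n+1}/A\OO^{n+1}$ is finite, of order $q$ say. Hence there are only finitely many possibilities for $L$.

The stabilizer of $L$ in $\Isom(\HH^n)$ is discrete. To see this, write its elements as matrices $\gamma$ in the basis $v_0,\dots,v_n$. Their entries lie in $q^{-1}\OO$, because $\gamma v_j\in L\subset q^{-1}M$. For each non-identity embedding $\sigma$ of $k$, the matrix $\sigma(A)$ is positive definite by \eqref{definite}, and $\sigma(\gamma)$ lies in its orthogonal group, which is compact. So a bounded set contains only finitely many such $\gamma$.

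Let $\Gamma_L$ be the group generated by all reflections of $\HH^n$ that preserve $L$. It is discrete and contains the lattice $\Gamma$, necessarily with finite index, so it is an arithmetic reflection group. If $\Gamma$ is maximal, then $\Gamma=\Gamma_L$. As there are finitely many possibilities for $L$, Theorem \ref{finite} follows. \qed

\end{document}
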